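\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\pa}{\mathsf{path}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}

\title{The Enriched Rezk Completion from One Yoneda Lemma}
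\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{enriched categories, univalent foundations, Rezk completion, Yoneda lemma}

\begin{document}

\begin{abstract}
Van der Weide proved that a category enriched over a univalent monoidal category has a Rezk completion, and that this completion has the expected universal property.
We give a short, self-contained proof.
It applies one elementary Yoneda lemma twice: in the base, to obtain the hom objects of the completion, and in the target of a functor, to obtain its extension.
A single construction covers every univalent monoidal base, without limits, internal homs, or a symmetry.
Apart from propositional truncation, a higher inductive type is needed only to lower the universe level afterwards.
We also deduce that weak equivalences with a univalent domain are adjoint equivalences.
\end{abstract}

\maketitle

\section{Introduction}

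In an enriched category, the morphisms between two objects are collected in an object of a monoidal category $\V$, such as an abelian group or a domain \cite{Kel82}.
This paper is about making such a category univalent.

\subsection*{Univalent Categories.}
A category in univalent foundations \cite{HoTT} is called univalent when its isomorphisms correspond to the identities between its objects.
Ahrens, Kapulkin, and Shulman \cite{AKS15} showed that each category has a fully faithful and essentially surjective functor into a univalent one, its \emph{Rezk completion}.
They also showed that functors into univalent categories extend along such weak equivalences.
The obstacle in these results is that essential surjectivity provides preimages only under a propositional truncation, so they cannot be used directly to define anything.

\subsection*{Univalent Enriched Categories.}
Van der Weide \cite{vdW26} proved the enriched version of this theorem.
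It consists of the following statements.
\begin{enumerate}
\item If $\V$ is a univalent monoidal category, then each $\V$-category has a weak equivalence into a univalent $\V$-category. Given a suitable higher inductive type, the universe level of the objects is preserved \cite[Constructions 5.5 and 5.7]{vdW26}.
\item For any monoidal category $\V$, precomposition with a weak equivalence is an adjoint equivalence between the categories of $\V$-functors into a univalent $\V$-category \cite[Theorem 5.2]{vdW26}.
\item Weak equivalences between univalent $\V$-categories are adjoint equivalences \cite[Theorem 4.8]{vdW26}.
\end{enumerate}

That paper treats (1) in two ways.
The first builds the self-enrichment of $\V$, opposite categories, and enriched functor categories, and it needs $\V$ to be complete, symmetric, and closed.
The second works for all univalent $\V$. It defines the hom objects, identities, and composition by eliminating from a higher inductive type, with coherence conditions to check at each step.
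For (2), an ordinary functor is constructed first and its enrichment second, each time compatibly with all choices of preimages.
Statement (3) comes from an orthogonal factorization system on a bicategory.

Our proof starts from the observation that one never needs an enriched category of \emph{all} presheaves.
Presheaves make sense over any monoidal category, and so does the universal property of a hom object between two of them.
If the first presheaf is represented by $a$, then the Yoneda lemma identifies the type of hom objects into $N$ with
\[ \textstyle\sum_{h : \V} \bigl(h \cong N(a)\bigr). \]
It also identifies the type of colimits of a functor $G : \A \to \C$, weighted by that presheaf, with
\[ \textstyle\sum_{c : \C} \bigl(Ga \cong c\bigr). \]
Univalence of $\V$, respectively of $\C$, makes these types contractible.
Since contractibility is a proposition, it is enough that $a$ \emph{merely} exists.
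The first type gives (1), the second gives (2), and (3) follows from the proof of (2).
All remaining structure is defined by universal properties, so we never have to compare two choices of preimages.

\subsection*{Related work.}
The theorem is due to van der Weide, and only the proof is offered as a contribution.
Taking the merely representable presheaves as objects, and escaping a truncation by means of a contractible type, are ideas of \cite{AKS15} that are also used in \cite{vdW26}.
The uniqueness of representing objects in a univalent category appears in \cite[Section 9.5]{HoTT}.

The categorical ingredients are classical.
Presheaves over a nonsymmetric base go back to Street \cite{Str83}.
Lemma~\ref{lem:yoneda} is the Yoneda lemma in the form given by Hinich \cite{Hin16}; see also Garner and Shulman \cite{GS16}.
The passage from an action with hom objects to an enriched category is treated by Janelidze and Kelly \cite{JK01}.
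Our extension of a functor is its pointwise left Kan extension \cite[Chapter 4]{Kel82}.
Arkor and McDermott \cite{AM26} give a general account of presheaves and weighted colimits without symmetry.

For enriched $\infty$-categories, the completion was constructed by Gepner and Haugseng \cite{GH15}.
Closest in spirit to our construction is the work of Reutter and Zetto \cite{RZ25}, who describe it, for a presentably monoidal base, through the image of the objects in the module category of presheaves.
In type theory, Rijke \cite{Rij17} proved that the image of the ordinary Yoneda embedding is small, and Wullaert and van der Weide \cite{WW26} lift the ordinary completion to structured categories.
What we add is that univalence of the base supplies exactly the hom objects that are needed, and that the same argument yields the universal property.

\subsection*{Formalization.}
Unlike those of \cite{vdW26}, the proofs below have not been checked by a proof assistant.
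They take place in univalent foundations with propositional truncation, without choice or excluded middle.
We use no result of \cite{vdW26}, and we do not assume the ordinary Rezk completion or its universal property.
Besides basic facts about types and categories, we use Mac Lane's coherence theorem \cite[Section VII.2]{ML98} to omit associators and unitors.

\subsection*{Contributions and Overview.}
Section~\ref{sec:presheaves} fixes notation and proves the Yoneda lemma.
Section~\ref{sec:rezk} then contains
\begin{itemize}
\item one construction of the Rezk completion for all univalent monoidal bases (Construction~\ref{constr:rezk}), and a bound on its size (Proposition~\ref{prop:size});
\item a proof of the universal property for all monoidal bases (Theorem~\ref{thm:ump});
\item a proof that weak equivalences with a univalent domain are adjoint equivalences (Corollary~\ref{cor:equiv}).
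\end{itemize}

\section{Enriched Categories and Presheaves}
\label{sec:presheaves}

Fix a monoidal category $(\V, \otimes, I)$.
It is assumed to be univalent only where we say so.
We use univalence of a category in the following equivalent form: for each object $x$, the type $\sum_y (x \cong y)$, or equally $\sum_y (y \cong x)$, is contractible.

We calculate with generalized elements.
An \textbf{element of grade $v$} of an object $X : \V$ is a morphism $v \to X$.
A morphism $p : X \otimes Y \to Z$ sends elements $s$ and $t$ of grades $v$ and $w$ to the element $p \circ (s \otimes t)$ of grade $v \otimes w$, and similarly for other arities.
In each of our equations between elements, the variables occur once on each side and in the same order; only fixed elements of grade $I$ are inserted or moved.
Such an equation holds for all elements if and only if it holds when the variables are identity morphisms.
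It thus abbreviates a commutative diagram in $\V$, and no symmetry is involved.
In the same way, an expression in such variables defines a morphism of $\V$.

\begin{defi}
A \textbf{$\V$-category} $\A$ has a type of objects, objects $\A(x,y) : \V$, elements $\id_x$ of $\A(x,x)$ of grade $I$, and morphisms $\A(y,z) \otimes \A(x,y) \to \A(x,z)$, written as juxtaposition, such that
\[ (hg)f = h(gf), \qquad \id\, f = f = f\, \id. \]
The elements of grade $I$ are the morphisms of its \textbf{underlying category}.
The notations $x \to y$ and $x \cong y$ refer to this category, and $\A$ is \textbf{univalent} if this category is.

A \textbf{$\V$-functor} $F : \A \to \B$ is a function on objects with morphisms $F : \A(x,y) \to \B(Fx,Fy)$ such that $F(\id) = \id$ and $F(gf) = F(g)F(f)$.
A \textbf{transformation} $\tau : F \Rightarrow G$ is a family $\tau_x : Fx \to Gx$ such that $\tau_y F(f) = G(f) \tau_x$ for all elements $f$ of $\A(x,y)$.
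These form an ordinary category $[\A,\B]$.

We call $F$ \textbf{fully faithful} if each $\A(x,y) \to \B(Fx,Fy)$ is invertible in $\V$, and \textbf{essentially surjective} if for each $b : \B$ there merely are $a : \A$ and $i : Fa \cong b$.
A \textbf{weak equivalence} is a $\V$-functor with both properties.
\end{defi}

These are Kelly's definitions.
The enrichments of \cite{vdW26} package the same data differently: they list the underlying category separately, with a bijection between its morphisms and the elements of grade $I$.
Note that composing with an isomorphism, on either side, is an isomorphism between hom objects.
In particular, a transformation with invertible components is invertible.

\begin{defi}
A \textbf{presheaf} $M$ on $\A$ consists of objects $M(x) : \V$ for $x : \A$ and an action $M(y) \otimes \A(x,y) \to M(x)$, written as juxtaposition, such that $m\,\id = m$ and $(mg)f = m(gf)$.

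A \textbf{map of grade $v$} from $M$ to $N$ is a family $\alpha_x : v \otimes M(x) \to N(x)$ such that
\[ \alpha(mf) = \alpha(m)f, \]
where $\alpha(m)$ stands for $\alpha_x \circ (v \otimes m)$.
We write $\Map_v(M,N)$ for the set of these maps.
\end{defi}

A map of grade $I$ is just a family $M(x) \to N(x)$ that commutes with the actions.

\begin{exa}
\label{exa:presheaf}
A $\V$-functor $G : \A \to \C$ and an object $c : \C$ give a presheaf $\C(G-,c)$ on $\A$, on which $f$ acts by $m \mapsto m\,G(f)$.
When $G$ is the identity, we write $\A(-,a)$.
\end{exa}

\begin{defi}
A \textbf{universal element} of $M$ at $a : \A$ is an element $e$ of $M(a)$ of grade $I$ such that the morphism $\A(x,a) \to M(x)$ given by $f \mapsto ef$ is invertible for every $x$.
We say that $M$ is \textbf{representable} if there \emph{merely} are an object $a$ and a universal element at $a$.
\end{defi}

For instance, $\id_a$ is a universal element of $\A(-,a)$.

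\begin{lem}[Yoneda]
\label{lem:yoneda}
Let $e$ be a universal element of $M$ at $a$.
For every presheaf $N$ and every $v : \V$, the function
\[ \Map_v(M,N) \to \V(v, N(a)), \qquad \alpha \mapsto \alpha(e) \]
is a bijection.
\end{lem}

\begin{proof}
Each element of $M(x)$ is $ef$ for a unique $f$.
Since $\alpha(ef) = \alpha(e)f$, the function is injective.
Given $n : v \to N(a)$, put $\alpha(ef) \coloneqq nf$.
That is, $\alpha_x$ is the composite
\[ v \otimes M(x) \cong v \otimes \A(x,a) \xrightarrow{\,n \otimes \id\,} N(a) \otimes \A(x,a) \to N(x). \]
This is a map, because $\alpha((ef)g) = \alpha(e(fg)) = n(fg) = \alpha(ef)g$.
Finally, $\alpha(e) = \alpha(e\,\id) = n$.
\end{proof}

\section{The Rezk Completion}
\label{sec:rezk}

We first state the two goals of this section.

\begin{problem}
\label{prob:rezk}
Let $\V$ be a univalent monoidal category.
For a $\V$-category $\E$, to construct a univalent $\V$-category $\R(\E)$ with a weak equivalence $P : \E \to \R(\E)$.
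\end{problem}

\begin{thm}
\label{thm:ump}
Let $\V$ be any monoidal category, let $F : \A \to \B$ be a weak equivalence of $\V$-categories, and let $\C$ be a univalent $\V$-category.
Then the functor $F^* : [\B,\C] \to [\A,\C]$ given by precomposition is an adjoint equivalence.
\end{thm}

Taking $F = P$ gives the universal property of $\R(\E)$.

\subsection{The Rezk Completion via Yoneda}
In this subsection $\V$ is univalent, and all presheaves are on $\E$.
For a map $\varepsilon : M \to N$ of grade $h$ and a morphism $k : v \to h$, the family $\varepsilon_x \circ (k \otimes \id)$ is a map of grade $v$.
We write its value at $m$ as $k(m)$.

\begin{defi}
A \textbf{hom object} from $M$ to $N$ is an object $h : \V$ with a map $\varepsilon : M \to N$ of grade $h$ such that, for every $v$, each map $M \to N$ of grade $v$ is $m \mapsto k(m)$ for a unique $k : v \to h$.
\end{defi}

\begin{lem}
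\label{lem:hom}
Let $M$ and $N$ be presheaves.
\begin{enumerate}
\item If $e$ is a universal element of $M$ at $a$, then $(h,\varepsilon)$ is a hom object if and only if $\varepsilon(e) : h \to N(a)$ is invertible.
\item If $M$ is representable, then the type of hom objects from $M$ to $N$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
We have $k(e) = \varepsilon(e) \circ k$.
By Lemma~\ref{lem:yoneda}, the pair $(h,\varepsilon)$ is therefore a hom object if and only if $\varepsilon(e) \circ - : \V(v,h) \to \V(v,N(a))$ is bijective for all $v$.
This says that $\varepsilon(e)$ is invertible.

Claim (2) is a proposition, so we may assume that we have a universal element $e$ at $a$.
Both conditions in (1) are propositions.
Hence, by (1) and Lemma~\ref{lem:yoneda}, sending $(h,\varepsilon)$ to $(h,\varepsilon(e))$ is an equivalence from the type of hom objects to $\sum_{h} (h \cong N(a))$.
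The latter is contractible because $\V$ is univalent.
\end{proof}

\begin{constr}[for Problem~\ref{prob:rezk}]
\label{constr:rezk}
The objects of $\R(\E)$ are the representable presheaves on $\E$, and $\R(\E)(M,N)$ is the hom object $[M,N]$ provided by Lemma~\ref{lem:hom}.
By definition, two elements $k, k'$ of $[M,N]$ of the same grade are equal as soon as $k(m) = k'(m)$ for all $m$.

\emph{Identities and composition.}
The expressions $m \mapsto m$ and $m \mapsto k'(k(m))$ commute with the actions.
They define a map $M \to M$ of grade $I$ and a map $L \to N$ of grade $[M,N] \otimes [L,M]$.
These determine an element $\id$ of $[M,M]$ and a morphism $[M,N] \otimes [L,M] \to [L,N]$ such that
\begin{equation}
\label{eq:comp}
\id(m) = m, \qquad (k'k)(m) = k'(k(m)).
\end{equation}
Both $(k''k')k$ and $k''(k'k)$ send $m$ to $k''(k'(k(m)))$, so they are equal.
Likewise, $\id\,k$ and $k\,\id$ both send $m$ to $k(m)$, so they are equal to $k$.

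\emph{Univalence.}
A morphism of the underlying category is a map of grade $I$, and by \eqref{eq:comp} these are composed componentwise.
The isomorphisms are thus the maps with invertible components.
So an inhabitant of $\sum_N (M \cong N)$ consists of
\begin{enumerate}
\item[(a)] for each $x$, an object $N(x)$ with an isomorphism $i_x : M(x) \cong N(x)$;
\item[(b)] an action on $N$ with which the $i_x$ commute;
\item[(c)] proofs that $N$ satisfies the presheaf laws and is representable.
\end{enumerate}
The type of data (a) is a product of contractible types, so we may take $N(x) = M(x)$ and $i_x = \id$.
Then (b) says that the action is that of $M$, and (c) consists of propositions that hold for $M$.
Hence $\sum_N (M \cong N)$ is contractible.

\emph{The functor $P$.}
Put $Pa \coloneqq \E(-,a)$.
By associativity, composition in $\E$ is a map $Pa \to Pb$ of grade $\E(a,b)$.
It determines a morphism $P : \E(a,b) \to [Pa,Pb]$ such that $P(f)(g) = fg$.
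The functor laws hold because $P(\id)(g) = g$ and $P(f'f)(g) = f'fg = (P(f')P(f))(g)$.

\emph{$P$ is a weak equivalence.}
By Lemma~\ref{lem:hom}(1), the morphism $[Pa,Pb] \to \E(a,b)$ given by $k \mapsto k(\id_a)$ is invertible.
Since $P(f)(\id_a) = f$, its inverse is $P$, and so $P$ is fully faithful.
If $e$ is a universal element of $M$ at $a$, then $f \mapsto ef$ is an isomorphism $Pa \cong M$.
Each object of $\R(\E)$ merely has a universal element, so $P$ is essentially surjective.
\qed
\end{constr}

\begin{rem}
Univalence of $\V$ cannot be dropped from Problem~\ref{prob:rezk}.
Let $\V$ have the natural numbers as objects, the functions $\{0,\dots,m-1\} \to \{0,\dots,n-1\}$ as morphisms, and the Cartesian product as tensor.
Let $\E$ be the group $\mathbb{Z}/2$, viewed as a $\V$-category with one object, and suppose that $\E \to \C$ is a weak equivalence with $\C$ univalent.
For all $x, y : \C$ we have $\C(x,y) = 2$ and every morphism $x \to y$ is invertible, since these are propositions that hold in $\E$.
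The element $0$ of $\C(x,y)$ then gives an identity $x = y$ for all $x$ and $y$.
So the objects of $\C$ form a proposition, and hence a set, although one of them has two automorphisms.
This contradicts univalence.

For a base that is not univalent, one can proceed as in \cite[Section 5]{vdW26} and first change the base to its monoidal Rezk completion \cite{WMA22}.
Construction~\ref{constr:rezk} then applies over the new base.
\end{rem}

\subsection{The Universe Level}
The type of objects of $\R(\E)$ lies in any universe that contains the objects of $\E$ and the objects and morphisms of $\V$.
This matches the first construction of \cite{vdW26}.
We now recover the better bound of the second construction, under the same assumption \cite[Axiom 5.6]{vdW26}.
Nothing else in the paper depends on this subsection.

The assumption is that we have the 1-truncated higher inductive type $T$ generated by
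\begin{itemize}
\item a point $\cl(x) : T$ for each $x : \E$;
\item a path $\pa(f) : \cl(x) = \cl(y)$ for each $f : x \cong y$;
\item identities $\pa(\id) = \refl$ and $\pa(gf) = \pa(f) \cdot \pa(g)$.
\end{itemize}
It eliminates into families of 1-types, and the eliminator computes judgmentally on points and propositionally on paths.
For a family of sets the last clause imposes no condition, and for a family of propositions only the points matter.
The next proof is an instance of the encode--decode method, as in \cite[Theorem 9.9.5]{HoTT}, with the codes already supplied by $\R(\E)$.

\begin{prop}
\label{prop:size}
There is an equivalence $q$ from $T$ to the type of objects of $\R(\E)$ with $q(\cl(x)) \equiv Px$.
\end{prop}

\begin{proof}
Since $\R(\E)$ is univalent, its objects form a 1-type.
For $f : x \cong y$, let $\bar f : Px = Py$ be the path corresponding to $P(f)$.
The assignment $f \mapsto \bar f$ preserves identities and composition, and it is a bijection because $P$ is fully faithful.
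Recursion gives $q$ with $q(\cl(x)) \equiv Px$ and $\ap_q(\pa(f)) = \bar f$.

Every object of $\R(\E)$ is merely equal to some $Pa$, so it suffices to show that each fiber $\sum_{t : T} (Pa = q(t))$ is contractible.
We define functions
\[ d_t : (Pa = q(t)) \to (\cl(a) = t) \]
by induction on $t$, putting $d_{\cl(x)}(\bar f) \coloneqq \pa(f)$.
This is an elimination into sets.
Its only condition is that $d_{\cl(y)}(\bar f \cdot \bar g) = d_{\cl(x)}(\bar f) \cdot \pa(g)$ for $g : x \cong y$, which is the identity $\pa(gf) = \pa(f) \cdot \pa(g)$.
Next, the statement that $\ap_q(d_t(p)) = p$ for all $p$ is a proposition.
It holds for $t = \cl(x)$ by the computation rule for $q$, and hence for all $t$.
Thus $d_t(p)$ identifies $(\cl(a), \refl)$ with $(t,p)$.
\end{proof}

Consequently, the hom objects $[q(t), q(t')]$ make $T$ a univalent $\V$-category, and $P$ becomes a weak equivalence into it that acts as $\cl$ on objects.
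If the underlying category of $\E$ lies in a universe closed under this higher inductive type, then the objects of the completion lie in that universe as well.

\subsection{The Universal Property}
From now on $\V$ is an arbitrary monoidal category.
We repeat the argument of Lemma~\ref{lem:hom}, with weighted colimits in place of hom objects.

\begin{defi}
Let $G : \A \to \C$ be a $\V$-functor and let $M$ be a presheaf on $\A$.
A \textbf{colimit of $G$ weighted by $M$} is an object $c : \C$ with a map $\varphi : M \to \C(G-,c)$ of grade $I$ such that, for all $c'$ and $v$, each map $M \to \C(G-,c')$ of grade $v$ is $m \mapsto k\,\varphi(m)$ for a unique $k : v \to \C(c,c')$.
\end{defi}

In particular, a colimit can be \emph{cancelled}: if $k\,\varphi(m) = k'\varphi(m)$ for all $m$, then $k = k'$.

\begin{lem}
\label{lem:colim}
Let $G$ and $M$ be as above.
\begin{enumerate}
\item If $e$ is a universal element of $M$ at $a$, then $(c,\varphi)$ is a colimit if and only if $\varphi(e) : Ga \to c$ is invertible.
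\item If $M$ is representable and $\C$ is univalent, then the type of colimits is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:yoneda}, the pair $(c,\varphi)$ is a colimit if and only if the function
\[ \V(v,\C(c,c')) \to \V(v,\C(Ga,c')), \qquad k \mapsto k\,\varphi(e) \]
is bijective for all $v$ and $c'$.
This holds if $\varphi(e)$ is invertible.
Conversely, the case $v = I$ says that precomposition with $\varphi(e)$ is bijective in the underlying category, so $\varphi(e)$ is invertible.

Claim (2) is a proposition, so we may assume that we have a universal element $e$ at $a$.
By (1) and Lemma~\ref{lem:yoneda}, the type of colimits is equivalent to $\sum_c (Ga \cong c)$, which is contractible because $\C$ is univalent.
\end{proof}

Fix a weak equivalence $F : \A \to \B$, and write $W_b \coloneqq \B(F-,b)$ for $b : \B$.
Every isomorphism $i : Fa \cong b$ is a universal element of $W_b$, since $f \mapsto i\,F(f)$ is a composite of isomorphisms
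\[ \A(x,a) \cong \B(Fx,Fa) \cong \B(Fx,b). \]
Such an $i$ merely exists, so $W_b$ is representable.

\begin{lem}
\label{lem:ff}
For every $\V$-category $\C$, the functor $F^* : [\B,\C] \to [\A,\C]$ is fully faithful.
\end{lem}

\begin{proof}
Let $K, L : \B \to \C$ and $\tau : KF \Rightarrow LF$.
For each $b$, the map $W_b \to \C(KF-,Kb)$ given by $m \mapsto K(m)$ is a colimit.
Indeed, this is a proposition, so we may assume that we have $i : Fa \cong b$. Then $K(i)$ is invertible, and Lemma~\ref{lem:colim}(1) applies.

By naturality of $\tau$, sending an element $m$ of $\B(Fx,b)$ to $L(m)\,\tau_x$ is a map $W_b \to \C(KF-,Lb)$ of grade $I$.
Hence there is a unique $\theta_b : Kb \to Lb$ such that
\begin{equation}
\label{eq:theta}
\theta_b\,K(m) = L(m)\,\tau_x
\end{equation}
for all $x$ and $m$.
For an element $g$ of $\B(b,b')$ we have
\[ \theta_{b'}\,K(g)\,K(m) = L(gm)\,\tau_x = L(g)\,\theta_b\,K(m), \]
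and cancelling the colimit shows that $\theta$ is a transformation.
Taking $m = \id_{Fx}$ in \eqref{eq:theta} gives $\theta_{Fx} = \tau_x$, so $F^*\theta = \tau$.
Any transformation $\theta'$ with $F^*\theta' = \tau$ satisfies \eqref{eq:theta} by naturality, and is therefore equal to $\theta$.
\end{proof}

\begin{lem}
\label{lem:ext}
Let $\C$ be univalent.
For each $G : \A \to \C$ we can construct a $\V$-functor $H : \B \to \C$ and an invertible transformation $\eta : G \Rightarrow HF$.
\end{lem}

\begin{proof}
Let $(Hb, \varphi_b)$ be the colimit of $G$ weighted by $W_b$, provided by Lemma~\ref{lem:colim}(2).
With $g$ ranging over $\B(b,b')$, the expression $m \mapsto \varphi_{b'}(gm)$ is a map $W_b \to \C(G-,Hb')$ of grade $\B(b,b')$, since $\varphi_{b'}(gm\,F(f)) = \varphi_{b'}(gm)\,G(f)$.
It determines a morphism $H : \B(b,b') \to \C(Hb,Hb')$ such that
\[ H(g)\,\varphi_b(m) = \varphi_{b'}(gm). \]
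The functor laws follow by cancelling $\varphi_b$ from
\[ H(\id)\,\varphi_b(m) = \varphi_b(m), \qquad H(g')\,H(g)\,\varphi_b(m) = \varphi_{b''}(g'gm) = H(g'g)\,\varphi_b(m). \]
Put $\eta_a \coloneqq \varphi_{Fa}(\id_{Fa}) : Ga \to HFa$.
As $\id_{Fa}$ is a universal element of $W_{Fa}$, Lemma~\ref{lem:colim}(1) shows that $\eta_a$ is invertible.
For an element $f$ of $\A(a,a')$ we have
\[ H(F(f))\,\eta_a = \varphi_{Fa'}(F(f)) = \varphi_{Fa'}(\id_{Fa'}\,F(f)) = \eta_{a'}\,G(f), \]
so $\eta$ is a transformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ump}]
A fully faithful functor between ordinary categories is an adjoint equivalence if each object of its codomain comes with a specified preimage up to a specified isomorphism \cite[Lemma 9.4.5]{HoTT}.
Lemmas~\ref{lem:ff} and~\ref{lem:ext} provide these data for $F^*$.
\end{proof}

The same two lemmas give statement (3) of the introduction.
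As anticipated in \cite[Remark 4.9]{vdW26}, only the domain has to be univalent.

\begin{cor}
\label{cor:equiv}
A weak equivalence $F : \A \to \B$ with $\A$ univalent is an adjoint equivalence of $\V$-categories.
\end{cor}

\begin{proof}
Lemma~\ref{lem:ext}, applied to the identity of $\A$, gives $H : \B \to \A$ and an invertible $\eta : \id \Rightarrow HF$.
Lemma~\ref{lem:ff}, with $\C = \B$, gives $\epsilon : FH \Rightarrow \id$ such that $\epsilon_{Fa} = F(\eta_a)^{-1}$.
This is the first triangle law, and $\epsilon$ is invertible because fully faithful functors reflect isomorphisms.
The second triangle law is $H(\epsilon_b)\,\eta_{Hb} = \id$.
By Lemma~\ref{lem:ff}, with $\C = \A$, it suffices to check it for $b = Fa$, where it reads $\eta_{HFa} = HF(\eta_a)$.
This follows by cancelling $\eta_a$ from the naturality equation $\eta_{HFa}\,\eta_a = HF(\eta_a)\,\eta_a$.
\end{proof}

\section{Conclusion}

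We obtained the enriched Rezk completion and its universal property from Lemma~\ref{lem:yoneda}.
The two univalence hypotheses play the same role: that of the base turns mere representability into hom objects, and that of the target turns it into colimits.
The laws of the completion and of the extended functors then follow from the uniqueness clauses in these universal properties.
With the category of sets as the base, the argument also proves the theorem of \cite{AKS15} for ordinary categories.

A natural next step is to formalize this proof.
Its calculations with elements would unfold into diagrams containing associators and unitors, so automation for monoidal coherence would be useful there.

\begin{thebibliography}{WMA22}

\bibitem[AKS15]{AKS15}
B.~Ahrens, K.~Kapulkin, and M.~Shulman.
Univalent categories and the Rezk completion.
\emph{Mathematical Structures in Computer Science}, 25(5):1010--1039, 2015.

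\bibitem[AM26]{AM26}
N.~Arkor and D.~McDermott.
Presheaves and cocompletions in formal category theory.
arXiv:2604.22370, 2026.

\bibitem[GH15]{GH15}
D.~Gepner and R.~Haugseng.
Enriched $\infty$-categories via non-symmetric $\infty$-operads.
\emph{Advances in Mathematics}, 279:575--716, 2015.

\bibitem[GS16]{GS16}
R.~Garner and M.~Shulman.
Enriched categories as a free cocompletion.
\emph{Advances in Mathematics}, 289:1--94, 2016.

\bibitem[Hin16]{Hin16}
V.~Hinich.
Enriched Yoneda lemma.
\emph{Theory and Applications of Categories}, 31:833--838, 2016. arXiv:1511.00857.

\bibitem[JK01]{JK01}
G.~Janelidze and G.~M. Kelly.
A note on actions of a monoidal category.
\emph{Theory and Applications of Categories}, 9:61--91, 2001.

\bibitem[Kel82]{Kel82}
G.~M. Kelly.
\emph{Basic Concepts of Enriched Category Theory}.
Cambridge University Press, 1982.

\bibitem[ML98]{ML98}
S.~Mac~Lane.
\emph{Categories for the Working Mathematician}.
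Springer, second edition, 1998.

\bibitem[Rij17]{Rij17}
E.~Rijke.
The join construction.
arXiv:1701.07538, 2017.

\bibitem[RZ25]{RZ25}
D.~Reutter and M.~Zetto.
Enriched $\infty$-categories as marked module categories.
arXiv:2501.07697, 2025.

\bibitem[Str83]{Str83}
R.~Street.
Enriched categories and cohomology.
\emph{Quaestiones Mathematicae}, 6:265--283, 1983.

\bibitem[Uni13]{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem[vdW26]{vdW26}
N.~van der Weide.
Univalent enriched categories and the enriched Rezk completion.
\emph{Logical Methods in Computer Science}, 22(2):25:1--25:29, 2026. arXiv:2401.11752.

\bibitem[WMA22]{WMA22}
K.~Wullaert, R.~Matthes, and B.~Ahrens.
Univalent monoidal categories.
arXiv:2212.03146, 2022.

\bibitem[WW26]{WW26}
K.~Wullaert and N.~van der Weide.
The Rezk completion for elementary topoi.
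arXiv:2601.04814, 2026.

\end{thebibliography}

\end{document}
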